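\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inte}{\operatorname{int}}
\begin{document}
\title{Blow-up rates for the Friedman--McLeod equation\\
and the failure of the log-log law in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study positive solutions of the Dirichlet problem for $u_t=u^2(\Delta u+u)$ which blow up at a time $T$.
For classes of symmetric one-dimensional solutions the blow-up rate is known to be $\sqrt{\ln|\ln(T-t)|/(T-t)}$.
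We show that in every dimension $n\ge2$ this law fails, by an unbounded factor, for some smooth initial datum in a ball.
We also prove, in any smooth bounded domain and without symmetry, that the log-log rate is reached or exceeded
along a sequence of times, and that the self-similar rate is never exceeded by a positive power of $|\ln(T-t)|$.
\end{abstract}

\section{Introduction}

{\bf The log-log law.}\quad
Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, and consider
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=u^2(\Delta u+u) & \mbox{in }\Omega\times(0,T),\\
u=0 & \mbox{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0 & \mbox{in }\Omega.
\end{array}\right.
\end{equation}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and $\Theta$ the positive
eigenfunction with maximum $1$. We assume that
\begin{equation}\label{init}
\lambda_1<1,\qquad u_0\in C^0(\overline\Omega),\qquad K^{-1}\Theta\le u_0\le K\Theta\quad\mbox{for some }K\ge1.
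\end{equation}
Then \eqref{0} has a unique positive classical solution, which blows up at a finite time $T$.

The equation models the resistive diffusion of a force-free magnetic field (\cite{Low}). Its periodic
one-dimensional version governs the curvature of convex curves under curve shortening.
Friedman and McLeod \cite{FM} began the study of blow-up in \eqref{0}. They found that it need not occur at the
self-similar rate $(T-t)^{-1/2}$, and they recorded Watterson's suggestion of a doubly logarithmic correction;
see \cite{Gal} for the history. In the periodic one-dimensional case, Angenent \cite{Ang} proved the upper bound
$C_\delta(T-t)^{-1/2-\delta}$, and Angenent and Vel\'azquez \cite{AV} established
\begin{equation}\label{loglog}
\|u(\cdot,t)\|_\infty=(1+o(1))\sqrt{\frac{\ln|\ln(T-t)|}{T-t}}\qquad\mbox{as }t\nearrow T
\end{equation}
for a class of symmetric solutions. Anada and Ishiwata \cite{AI} obtained the log-log rate for a class of solutions
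of the Dirichlet problem in an interval; see also \cite{Poon}.
In higher dimensions, the size of the blow-up set and the failure of the self-similar rate were studied in
\cite{Gage,Wie1,Win2}. If the factor $u^2$ is replaced by $u^p$ with $0<p<2$, the rate is self-similar
(\cite{Win1}).

To our knowledge, two basic questions have remained open for $n\ge2$: how fast can a general solution of
\eqref{0} blow up, and is the order in \eqref{loglog} universal? Our first result gives bounds for all solutions.

\begin{theo}\label{theoA}
Let $n\ge1$ and assume \eqref{init}. Then for each $\delta>0$ there is $t_0<T$ such that
\begin{equation}\label{upper}
\|u(\cdot,t)\|_\infty\le\frac{|\ln(T-t)|^\delta}{\sqrt{T-t}}\qquad\mbox{for all }t\in(t_0,T).
\end{equation}
Moreover,
\begin{equation}\label{lower}
\limsup_{t\nearrow T}\sqrt{\frac{T-t}{\ln|\ln(T-t)|}}\;\|u(\cdot,t)\|_\infty\ge1.
\end{equation}
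\end{theo}

\medskip\noindent
{\bf Failure of the law in higher dimensions.}\quad
The constant in \eqref{lower} is the one in \eqref{loglog}, so one might expect a matching upper bound.
Our main result shows that there is none.

\begin{theo}\label{theoB}
Let $n\ge2$. There exist a ball $\Omega\subset\R^n$ and $u_0\in C^\infty(\overline\Omega)$, satisfying \eqref{init}
and $\Delta u_0+u_0\ge0$, such that the solution of \eqref{0} fulfills
\[
\limsup_{t\nearrow T}\sqrt{\frac{T-t}{\ln|\ln(T-t)|}}\;\|u(\cdot,t)\|_\infty=\infty.
\]
\end{theo}

This solution lies at the threshold between data which blow up at the center of the ball and data which blow up
only on two separate lobes. We do not determine its exact rate, and we make no claim about generic data.

The estimate \eqref{upper} comes from a truncation of the usual Lyapunov functional in similarity variables,
together with a logarithmic interpolation inequality. The technique of combining a slowly varying functional,
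an interpolation inequality and a semi-convexity estimate was used by Fila and Winkler \cite{FW} for decay in
$u_t=u^p\Delta u$. The bound \eqref{lower} uses travelling fronts in similarity variables, whose role in
\eqref{loglog} is explained in \cite{AV,Gal}. A threshold within a family of dumbbells is a familiar source of
exceptional singularities in mean curvature flow (\cite{AAG}).

To prove Theorem~\ref{theoB} we suppose that the threshold solution obeys a log-log upper bound.
Its blow-up set must then be pinched at the origin. If the two lobes met at an angle, the solution would be too flat
there for the origin to blow up. They must therefore touch tangentially. We show that in this case the neck
between them could not have closed.

Section~\ref{sec2} contains the proof of Theorem~\ref{theoA}, and Section~\ref{sec3} that of Theorem~\ref{theoB}.
The letters $c$ and $C$ denote positive constants which may change from line to line.

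\section{Bounds for arbitrary solutions}\label{sec2}

\subsection{Preliminaries: Comparison and similarity variables}

We use the standard theory from \cite{FM,Wie2}. Problem \eqref{0} has a unique positive solution
$u\in C^0(\overline\Omega\times[0,T))\cap C^\infty(\Omega\times(0,T))$, which exists as long as it is bounded.
Positive classical sub- and supersolutions which are ordered on the parabolic boundary are ordered inside.
We extend $u$ by zero outside $\Omega$.

Comparison gives $K^{-1}\Theta\le u\le C(t_1)\Theta$ for $t\le t_1<T$. After rescaling on balls whose radius is half
the distance to $\partial\Omega$, the equation is thus uniformly parabolic. Hence $\nabla u$, $u_t/u$ and $\nabla u_t$
are bounded in $\Omega\times[t_0,t_1]$ for $0<t_0<t_1<T$, which justifies the integrations by parts below.
In particular $\frac{d}{dt}\int_\Omega\Theta/u=-(1-\lambda_1)\int_\Omega u\Theta\le-c$, so that $T<\infty$.

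Along with $u$, also $\kappa u(\cdot,\kappa^2t)$ solves the equation. Therefore
\begin{equation}\label{cont}
\kappa^{-1}u_0\le\tilde u_0\le\kappa u_0\quad\mbox{implies}\quad
\kappa^{-1}u(\cdot,\kappa^{-2}t)\le\tilde u(\cdot,t)\le\kappa u(\cdot,\kappa^2t)
\end{equation}
as long as these functions exist. Taking $\tilde u=u$ and $\kappa\searrow1$ gives the well-known
Aronson--B\'enilan-type estimate $u_t\ge-u/(2t)$. By the same scaling we may assume that $T=1$. We then put
\[
\tau=-\tfrac12\ln(1-t),\qquad v=\sqrt{2(1-t)}\,u,\qquad M(\tau)=\|v(\cdot,\tau)\|_\infty,\qquad\mu=\ln M,
\]
so that
\begin{equation}\label{0v}
v_\tau=(P-1)v,\qquad\mbox{where }P=v(\Delta v+v).
\end{equation}

\begin{lem}\label{lem1}
Let $q=\int_\Omega P$. For $\tau\ge1$ and $s\ge0$ we have
\[
M\ge1,\quad P\ge-2e^{-2\tau},\quad\mu(\tau+s)\ge\mu(\tau)-2s,\quad q'=2\int_\Omega P(P-1),\quad|q|\le|\Omega|.
\]
\end{lem}
\begin{proof}
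The first inequality follows by comparison with spatially constant solutions. The second follows from
$P=2(1-t)u_t/u$, and it implies the third. Since $q=\int_\Omega(v^2-|\nabla v|^2)$, we have
$q'=2\int_\Omega v_\tau(\Delta v+v)=2\int_\Omega P(P-1)$. Thus $q'\ge2q(q/|\Omega|-1)$. As $q$ is finite for all
$\tau$, it cannot exceed $|\Omega|$. Finally, $q\ge-|\Omega|$ because $P\ge-1$.
\end{proof}

\subsection{A logarithmic interpolation inequality}

Jensen's inequality and the first estimate below would give the second one with some fixed factor in place of
$\delta$. We need this factor to be small.

\begin{lem}\label{lem2}
Let $N\ge2$, and let $\Pi:\R^n\to[0,1]$ be measurable and vanish outside $\Omega$. Suppose that
$w\in C^0(\R^n)$ satisfies $0<w\le N$ and $\Delta w+2w\ge\Pi/w$ in the sense of distributions.
Then for each $\delta>0$,
\[
\int_\Omega\frac{\Pi}{w}\le C(\Omega)N\qquad\mbox{and}\qquad
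\int_\Omega\Pi\,\ln_+\frac1w\le\delta\ln N+C(\delta,\Omega).
\]
\end{lem}
\begin{proof}
Fix a cube $Q_0\supset\Omega$. Testing with cut-off functions shows that
\begin{equation}\label{2.1}
\int_{B_r(x)}\frac\Pi w\le Cr^{n-2}\sup_{B_{2r}(x)}w\qquad\mbox{for }r\le\operatorname{diam}Q_0,
\end{equation}
which contains the first claim. We also have the mean value inequality
\begin{equation}\label{2.2}
w(x)\le\frac{1+Cr^2}{|B_r|}\int_{B_r(x)}w\qquad\mbox{for }r\le1.
\end{equation}

Let $\delta<1$, $s=N^{-\delta}$ and $E=\{\Pi\ge\delta,\ w<s\}$. By the first claim, the set $\{w<N^{-2}\}$
contributes at most $C$ to $\int\Pi\ln_+\frac1w$. The rest of $\Omega$ contributes at most
$(2\delta|\Omega|+2|E|)\ln N$. Since $\delta$ is arbitrary, it suffices to show that $|E|\le\delta$ when $N$ is large.

Suppose that $|E|>\delta$. We fix a large integer $b$, depending only on $\delta$ and $\Omega$, and then take $N$ large.
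Subdivide $Q_0$ repeatedly into $b^n$ equal cubes. Let $r_j$ be the diameter of the cubes of generation $j$, and
$f_j(x)$ the density of $E$ in the cube of generation $j$ containing $x$. Put
$\omega_j(x)=\sup_{B_{2r_j}(x)}w$ and $\eta=\delta/(4|Q_0|)$.
Let $J$ be the largest integer with $b^{J+1}\le s^{-1/4}$, so that $J\ln b\ge\frac\delta8\ln N$. By \eqref{2.1},
\begin{equation}\label{2.3}
\omega_j(x)\ge c\,r_j^2/s\ge1\qquad\mbox{if }f_j(x)\ge\eta\mbox{ and }j\le J+1.
\end{equation}
Orthogonality gives $\sum_j\|f_{j+1}-f_j\|_2^2\le|Q_0|$. The nonnegative functions
$\ln_+\omega_j-\ln_+\omega_{j+1}$ have sum at most $\ln N$. Hence for some $j\in\{1,\dots,J\}$,
\begin{equation}\label{2.4}
\|f_{j+1}-f_j\|_2^2\le\frac{3|Q_0|}{J}\qquad\mbox{and}\qquad
\int_{Q_0}(\ln_+\omega_j-\ln_+\omega_{j+1})\le C(\delta,\Omega)\ln b.
\end{equation}
The cubes of generation $j$ with $f_j\ge2\eta$ have total volume at least $\delta/2$. Those among them which have a
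child with $f_{j+1}<\eta$ have total volume at most $3b^n|Q_0|/(\eta^2J)\le\delta/4$. Thus the cubes $Q$ of
generation $j$ with $f_{j+1}\ge\eta$ throughout $Q$ have total volume at least $\delta/4$.

Let $x$ belong to the middle half of such a cube, and let $\sigma(r)=\sup_{B_r(x)}w$.
The set $E$ has density at least $c\eta$ in each ball of radius $r_{j+1}$ centered in $Q$.
For $2r_{j+1}\le r\le r_j/(4\sqrt n)$ we have $\sigma(r)\ge1$ by \eqref{2.3}, and so \eqref{2.2} yields
\[
\sigma(r)\le(1+Cb^{-2})\big\{(1-c\eta)\sigma(r+r_{j+1})+s\big\}\le\big(1-\tfrac{c\eta}2\big)\sigma(r+r_{j+1}).
\]
Iteration gives $\ln_+\omega_j(x)-\ln_+\omega_{j+1}(x)\ge c(\delta,\Omega)\,b$. For large $b$ this contradicts \eqref{2.4}.
\end{proof}

\subsection{A truncated Lyapunov functional}

The formal Lyapunov functional $\int_\Omega\ln v-q/2$ of \eqref{0v} is not bounded from below.
We cut the logarithm off at a moving level $e^{-\ell(\tau)}$.

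\begin{lem}\label{lem3}
Let $\ell\in C^1([24,\infty))$ satisfy $1\le\ell(\tau)\le\tau$ and $0\le\ell'\le\frac14$, and put
$\cE=\int_\Omega\ln(1+e^\ell v)-q/2$. Then
\[
\Big(\frac{\cE}{\ell}\Big)'\le-\frac{\ell'}{\ell^2}(c_1\mu-C)+\frac{\cR}{\ell},
\qquad\mbox{where}\quad
\cR\le\min\Big\{Ce^{\mu-\ell},\ \frac{\delta\mu+C(\delta)}{\ell}\Big\}\quad\mbox{for all }\delta>0.
\]
Apart from the indicated dependence on $\delta$, the positive constants depend only on $\Omega$.
\end{lem}
\begin{proof}
Write $\eps=e^{-\ell}$ and
\[
g=\frac{v}{v+\eps},\quad w=\sqrt{v^2+\eps^2},\quad\Pi=\min\{P_+,1\},\quad
\cD=\int_\Omega g(P-1)^2,\quad\cR=\int_\Omega(1-g)\Pi.
\]
We have $w\in C^1(\R^n)$ and $\Delta w\ge(P-v^2)/w$ in $\Omega$. As $P\ge-2\eps^2$,
Lemma~\ref{lem2} applies with $N=2M$. Now $1-g\le\eps/w$, and hence also
$1-g\le\frac2\ell\ln_+\frac1w+\sqrt\eps$. This gives both bounds for $\cR$. By Lemma~\ref{lem1},
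\begin{equation}\label{3.1}
\cE'=\ell'\int_\Omega g-\cD+\int_\Omega(1-g)P(1-P)\le\ell'\int_\Omega g-\cD+\cR.
\end{equation}
Applying \eqref{2.2} at a maximum point of $v$ shows that $|\{w\ge cM\}|\ge c$, whence
$\int_\Omega g\ln_+v\ge2c_1\mu-C$ with some $c_1>0$. Next we use
$g\ln(1+\eps/v)\le1$, $\ln_+\frac1w\le\ell$ and $g\le2\Pi+4g(P-1)^2$. Together with Lemma~\ref{lem2} these give
\[
\int_\Omega g\ln_+\frac1v\le|\Omega|+2\int_\Omega\Pi\ln_+\frac1w+4\ell\cD\le c_1\mu+C+4\ell\cD.
\]
Since $\ln(1+e^\ell v)\ge g(\ell+\ln v)$, it follows that
$\cE\ge\ell\int_\Omega g+c_1\mu-C-4\ell\cD$.
We insert this and \eqref{3.1} into $(\cE/\ell)'=\cE'/\ell-\ell'\cE/\ell^2$. The terms containing $\cD$ have a
nonpositive sum because $4\ell'\le1$.
\end{proof}

We now let the cut-off level react to the size of the solution.

\begin{lem}\label{lem4}
We have $\mu(\tau)=o(\ln\tau)$ as $\tau\to\infty$. Moreover, $M(\tau)\le\tau^C$ for all $\tau\ge24$, with $C$
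depending only on $\Omega$ and on an upper bound for $M(24)$.
\end{lem}
\begin{proof}
Fix $\beta\in(0,\frac13]$ and a Lipschitz function $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and
$\chi=1$ on $[1,\infty)$. Define $\ell$ by
\[
\ell'=\frac3\tau+\omega\ell,\qquad\omega=\frac1{8\ell}\,\chi\Big(\frac{\mu}{\beta\ell}\Big),\qquad\ell(24)=3\ln24.
\]
Then Lemma~\ref{lem3} applies, and $\ell\ge3\ln\tau$. Where $\mu\le\beta\ell$ we have $\cR\le C\tau^{-2}$.
Elsewhere $\ell'\ge\frac18$, and we use the second bound for $\cR$ with $\delta=c_1/16$. In both cases
\[
\Big(\frac\cE\ell\Big)'\le-\frac{\ell'}{\ell^2}\Big(\frac{c_1}2\mu-C\Big)+\frac{C}{\tau^2}.
\]
Since $\cE\ge-|\Omega|/2$ and $\mu\ell'/\ell^2\ge\beta\omega/2$, integration bounds $\int_{24}^\infty\omega$ in terms of
$\Omega$, $\beta$ and $M(24)$. By Gronwall's lemma,
$\ell(\tau)\le(\ell(\tau_1)+3\ln\tau)\exp\int_{\tau_1}^\infty\omega$ for $\tau\ge\tau_1\ge24$.
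Thus $\ell\le C\ln\tau$ and $\ell/\ln\tau\to3$.

Suppose that $\mu(\tau_1)\ge2\beta\ell(\tau_1)$. On $[\tau_1,\tau_1+\mu(\tau_1)/6]$, Lemma~\ref{lem1} gives
$\mu\ge\frac23\mu(\tau_1)\ge\beta\ell$. There we have $\ell'\ge\frac18$ and $\omega\ge\ell'/(2\ell)$, so that
\[
\ln\Big(1+\frac{\mu(\tau_1)}{48\,\ell(\tau_1)}\Big)\le2\int_{\tau_1}^\infty\omega.
\]
Hence $\mu\le C\ell$ for all $\tau\ge24$, and $\mu<2\beta\ell$ for all large $\tau$.
The choice $\beta=\frac13$ gives the second claim, and $\beta\searrow0$ gives the first.
\end{proof}

\subsection{Receding fronts. Proof of Theorem~\ref{theoA}}

The following supersolutions describe fronts which recede quickly when $v$ is small compared with $\sqrt{\ln\tau}$.

\begin{lem}\label{lem5}
Let $\theta\in(0,1)$ and $\Lambda\ge1$. For large $\tau_0$ put $\eps=\tau_0^{-\theta}$ and
$G=\Lambda^{-1}\sqrt{2\theta^3\ln\tau_0}$. There is an increasing function $F$ on $(-\infty,0]$ with $F(0)=G$,
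\[
F(\xi)\ge Ge^{\xi/\eps}\quad\mbox{for }\xi\le0,\qquad
F(\xi)\le\eps\,e^{c_\theta\xi/\eps}\quad\mbox{for }\xi\le-C_\theta/\Lambda,
\]
where $c_\theta,C_\theta>0$ depend only on $\theta$, and with the following property. If $\zeta$ is harmonic and
$\Lambda^{-1}\le|\nabla\zeta|\le1$, then
$V=F(\xi)$ with $\xi=\zeta-(1-\theta)\eps(\tau-\tau_0)$ is a supersolution of \eqref{0v} in $\{\xi<0\}$.
\end{lem}
\begin{proof}
Put $\Phi^2(s)=\theta\ln(1+s^2/\eps^2)-\Lambda^2s^2$. Since $s^{-2}\ln(1+s^2/\eps^2)$ decreases and $G\ge1$,
\[
\theta(1-\theta)\ln(1+s^2/\eps^2)\le\Phi^2(s)\le s^2/\eps^2\qquad\mbox{for }0<s\le G.
\]
Let $F'=\Phi(F)$, $F(0)=G$. The bounds for $F$ follow from these inequalities, which in particular give
$\int_\eps^Gds/\Phi(s)\le C(\theta)/\Lambda$. Furthermore $F''\le\theta/F-\Lambda^2F$, so that
$\Delta V+V\le\theta/V$. Therefore $V^2(\Delta V+V)-V\le-(1-\theta)V\le V_\tau$.
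\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoA}]
Lemma~\ref{lem4} yields \eqref{upper}. For \eqref{lower} we use Lemma~\ref{lem5} with $\Lambda=1$ and an affine
function $\zeta$ which is positive in $\overline\Omega$ and has $|\nabla\zeta|=1$. If $M<G$ on $[\tau_0,2\tau_0]$,
comparison gives $v\le V$ in the set $\{\xi<0\}$, which is empty at time $\tau_0$. For large $\tau_0$ this set contains
$\overline\Omega$ at time $2\tau_0$, and there $V<1$. This contradicts $M\ge1$. Hence
$\max_{[\tau_0,2\tau_0]}M^2\ge2\theta^3\ln\tau_0$ for all large $\tau_0$, and we let $\theta\nearrow1$.
\end{proof}

\section{A solution which violates the log-log law}\label{sec3}

From now on $n\ge2$. We write points as $p=(x,y)\in\R\times\R^{n-1}$, and denote by $e_0$ and $e$ the unit vectors
in the directions of $x$ and $y_1$. All solutions in this section satisfy $u_t\ge0$. We put
\[
\cL=\Delta+1,\quad u_T=\lim_{t\nearrow T}u,\quad S=\{u_T=\infty\},\quad\rho=\frac1u,\quad\rho_T=\frac1{u_T},\quad
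H(\cdot,t)=\int_t^Tu(\cdot,s)\,ds.
\]
By Lemma~\ref{lem4} the Baiocchi-type integral $H$ converges uniformly. Since $\rho_t=-\cL u$,
\begin{equation}\label{H}
\cL H=\rho-\rho_T\ge0\quad\mbox{in }\Omega,\qquad\mbox{and}\qquad(T-t)u\le H\le(T-t)u_T.
\end{equation}

\subsection{Two criteria for local boundedness}

The first criterion follows from a De Giorgi iteration for time integrals.

\begin{lem}\label{lem6}
There is $\eps_0=\eps_0(n)>0$ with the following property. If $r\le\frac12$, $u(\cdot,t_0)\le k$ in $B_r(p_0)$ and
$k\int_{t_0}^T\|u\|_\infty\,dt\le\eps_0r^2$, then $u_T\le3k$ in $B_{r/2}(p_0)$.
\end{lem}
\begin{proof}
Let $X=\cos(x-x_0)$, $k_j=(3-2^{-j})k$, $r_j=(1+2^{-j})r/2$, and
\[
U_j=\int_{t_0}^T(u-k_jX)_+\,dt,\qquad Y_j=kr^{-2}\sup_{B_{r_j}(p_0)}U_j\qquad(j\ge0).
\]
Since $\cL X=0$ and $u(\cdot,t_0)\le k_0X$, Kato's inequality gives
$\cL U_j\ge(\frac1{k_jX}-\rho_T)_+$ in $B_r(p_0)$. On $\{U_{j+1}>0\}$ the right-hand side is at least $c2^{-j}/k$.
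Testing with a cut-off function shows that the part of this set in the ball of radius $(r_j+r_{j+1})/2$ has
measure at most $C8^jY_jr^n$. The mean value inequality for $U_{j+1}\le U_j$ now yields
$Y_{j+1}\le C^{j+1}Y_j^2$. As $Y_0\le\eps_0$, we get $Y_j\to0$ if $\eps_0$ is small.
\end{proof}

The second criterion says that boundedness spreads through regions where $v$ is small on the log-log scale.

\begin{lem}\label{lem7}
For each $\eta\in(0,1)$ there is $\eps_1>0$ with the following property. Let $T=1$ and $r\le\frac14$.
If $u_T$ is bounded in $B_{\eta r}(p_0)$, and $v\le\eps_1r\sqrt{\ln\tau}$ in $B_{3r}(p_0)$ for all large $\tau$,
then $u_T$ is bounded in $B_r(p_0)$.
\end{lem}
\begin{proof}
In the annulus $\eta r<|p-p_0|<3r$ let $\zeta$ be the increasing radial harmonic function with $\zeta=0$ and
$|\nabla\zeta|=1$ on the inner sphere. Apply Lemma~\ref{lem5} with $\theta=\frac12$ and $\Lambda=C(\eta)/r$, where
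$C(\eta)$ is so large that $|\nabla\zeta|\ge1/\Lambda$ and $\zeta(\frac52r)-\zeta(2r)\ge C_\theta/\Lambda$.
The front $\{\xi=0\}$ reaches the radius $\frac52r$ at a time $\tau_1=\tau_0+O(\sqrt{\tau_0})$.

Let $\eps_1=1/(4C(\eta))$ and let $\tau_0$ be large. For $\tau_0\le\tau\le\tau_1$ we have $v<G$ on the front, and
$v\le Ce^{-\tau}\le Ge^{-(\tau-\tau_0)/2}\le V$ on the inner sphere. Comparison gives
$v(\cdot,\tau_1)\le e^{-c\sqrt{\tau_0}}$ in $B_{2r}(p_0)$. At the corresponding time $t_1$, Lemma~\ref{lem4} gives
\[
\sup_{B_{2r}(p_0)}u(\cdot,t_1)\int_{t_1}^1\|u\|_\infty\,dt\le C\tau_0^Ce^{-c\sqrt{\tau_0}},
\]
so Lemma~\ref{lem6} applies when $\tau_0$ is large.
\end{proof}

\subsection{A family of solutions and its threshold}

We work with functions having the order property
\begin{equation}\label{O}
w(p)\ge w(p')\qquad\mbox{whenever }|x|\ge|x'|\mbox{ and }|p|\le|p'|.
\end{equation}
Equivalently, $w$ depends only on $|x|$ and $|y|$, is nonincreasing in $|y|$, and is nonincreasing in the polar angle
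$\vartheta\in[0,\frac\pi2]$ of the $(x,y_1)$-plane. Such a function attains its minimum over $\overline B_r$ at $re$.
On $H^1_0(\Omega)$ we use the form $Q(w,w')=\int_\Omega(ww'-\nabla w\cdot\nabla w')$, and we write $Q(w)=Q(w,w)$.

\begin{lem}\label{lem8}
There are a ball $\Omega=B_R$ with $\lambda_1<1$ and a nontrivial nonnegative $\psi\in C_0^\infty(\Omega)$ such that:
\begin{itemize}
\item[(i)] $Q$ is negative definite on a subspace of codimension one of the even functions in $H^1_0(\Omega)$;
\item[(ii)] $\psi$ satisfies \eqref{O}, vanishes near $\{x=0\}$, and $\cL\psi\ge c\psi$ with some $c>0$.
\end{itemize}
\end{lem}
\begin{proof}
The second Dirichlet eigenvalue $\lambda_2$ of a ball is the first eigenvalue of the half-ball, and all its
eigenfunctions are odd. Choose $R$ such that $\lambda_2<1$ while all larger eigenvalues exceed $1$. This gives (i).

For small $d>0$ the cap $B_{R-d}\cap\{x>d\}$ has first eigenvalue $\lambda'<1$. Its positive eigenfunction $\psi_0$,
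extended by zero, satisfies $\Delta\psi_0+\lambda'\psi_0\ge0$ in $\R^n$. The cap is invariant under polarization
(two-point rearrangement, see \cite{BS}) with respect to each half-space containing the positive $x$-axis.
Polarization preserves the Rayleigh quotient, so $\psi_0$ is invariant as well. This says precisely that
$\psi_0(p)\ge\psi_0(p')$ if $x\ge x'$ and $|p|\le|p'|$. Both properties of $\psi_0$ pass to its convolution
$\psi_1$ with a radially nonincreasing mollifier supported in $B_{d/2}$. We put $\psi(x,y)=\psi_1(|x|,y)$.
\end{proof}

For $a\ge0$ let $u^a$ be the solution with initial datum $\Theta+a\psi$, and $T_a$ its blow-up time.
The datum is a stationary subsolution, so $u^a_t\ge0$. Also \eqref{O} is preserved in time. Indeed, the symmetries
persist by uniqueness. For monotonicity in $|y|$ we compare $u^a$ with its reflection in $\{y_1=s\}$ on $\{y_1>s\}$,
where $s>0$. For monotonicity in $\vartheta$ we compare it with its reflection in $\{\vartheta=\vartheta_0\}$ on the
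wedge $\vartheta_0<\vartheta<\vartheta_0+\frac\pi2$; the two functions agree on both faces of the wedge.

Let $\mathcal P$ be the set of all $a\ge0$ for which $u^a_T$ is bounded near the origin.

\begin{lem}\label{lem9}
If $u^a_T$ is bounded near a point $p_0$, then so is $u^{a'}_T$ for all $a'$ close to $a$.
The set $\mathcal P$ is nonempty, and $a_*=\inf\mathcal P$ does not belong to $\mathcal P$.
\end{lem}
\begin{proof}
By \eqref{cont}, as $a'\to a$ we have $T_{a'}\to T_a$, and $u^{a'}\to u^a$ uniformly in $\Omega\times[0,t_0]$ for each
$t_0<T_a$. In particular the constant in Lemma~\ref{lem4} is uniform for $a'$ near $a$. Thus
$\int_{t_0}^{T_{a'}}\|u^{a'}\|_\infty\,dt$ is as small as we wish if first $t_0$ is close to $T_a$ and then $a'$ is close
to $a$. The first claim now follows from Lemma~\ref{lem6}. Hence $\mathcal P$ is open in $[0,\infty)$.
Moreover $0\notin\mathcal P$, because $u^0$ is radially nonincreasing.

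It remains to show that $\mathcal P\neq\emptyset$. Up to scaling, $u^a$ is the solution $\tilde u^a$ with datum
$\Theta/a+\psi$. These solutions decrease with $a$. Their blow-up times increase to a finite limit $\tilde T$, since
$\int\psi/\tilde u^a\le|\Omega|$ and
\[
\frac d{dt}\int_\Omega\frac{\psi}{\tilde u^a}=-\int_\Omega\tilde u^a\cL\psi\le-c\int_\Omega\psi^2.
\]
Therefore $\tilde u^a$ is bounded for $t\le(1-e^{-48})\tilde T$, uniformly for large $a$. By Lemma~\ref{lem4}, the
integral of $\|\tilde u^a\|_\infty$ over the whole life span stays bounded as $a\to\infty$. As the datum is at most
$1/a$ in a fixed ball around the origin, Lemma~\ref{lem6} shows that $a\in\mathcal P$ for large $a$.
\end{proof}

We shall prove Theorem~\ref{theoB} with $u_0=\Theta+a_*\psi$. From now on $u$ is the corresponding solution, scaled
so that $T=1$. Thus $u_T$ is unbounded in every neighborhood of the origin.
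{\em For the rest of the paper we assume, for contradiction, that}
\begin{equation}\label{ass}
M(\tau)\le C\sqrt{\ln\tau}\qquad\mbox{for all large }\tau.
\end{equation}

\subsection{The limit profile}

Let $\cK$ be the set of nonnegative continuous functions on $\R^n$ which vanish outside $\Omega$, belong to
$H^1_0(\Omega)$, and satisfy \eqref{O} as well as $\cL w\ge0$ in $\Omega$. For $w,w'\in\cK$,
\begin{equation}\label{Q}
Q(w,w')=\int_\Omega w'\,d(\cL w)\ge0.
\end{equation}
In particular $\|\nabla w\|_2\le\|w\|_2$. Both $u(\cdot,t)$ and $H(\cdot,t)$ belong to $\cK$.

\begin{lem}\label{lem10}
The set $\cK_1=\{w\in\cK:\|w\|_\infty=1\}$ is compact with respect to uniform convergence.
If $w,w'\in\cK_1$ and $Q(w,w')=0$, then $w=w'$.
\end{lem}
\begin{proof}
Let $w\in\cK_1$ and $p\in\R^n$. Then $\cL w\ge0$ in $\R^n$, and by \eqref{O} we have $w\le w(p)$ on a
half-hyperplane whose edge contains $p$. Let $(s,\alpha)$ be polar coordinates around this edge, with the
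half-hyperplane at $\alpha=\pm\pi$. For $C\ge1$ the function
\[
w(p)+C\big(s^{1/4}\cos(\alpha/3)+|p'-p|^2\big)
\]
is a supersolution for $\cL$ in a ball of fixed small radius around $p$, slit along the half-hyperplane.
Comparison gives $w(p')\le w(p)+C|p'-p|^{1/4}$. Together with the $H^1$ bound, this proves compactness.

If $w\ne w'$ and $Q(w,w')=0$, then $Q\ge0$ on the plane spanned by $w$ and $w'$. This contradicts
Lemma~\ref{lem8}\,(i).
\end{proof}

This rigidity identifies the profile of $u$ with the limit of the profiles of its neighbors in $\mathcal P$.

\begin{lem}\label{lem11}
There is $\phi\in\cK_1$ such that $u/\|u\|_\infty\to\phi$ and $H/\|H\|_\infty\to\phi$ uniformly as $t\nearrow1$.
It satisfies $\cL\phi=0$ in $\inte S$, $\phi=0$ outside $\inte S$, and $\phi=0$ on $\{x=0\}$.
Moreover, $\partial_e\phi$ does not vanish identically on any nonempty open subset of $\{\phi>0\}$.
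\end{lem}
\begin{proof}
{\em Step 1.} For $s\le s'$, monotonicity in time, \eqref{Q} and Lemma~\ref{lem1} give
$Q(u(s),u(s'))\le Q(u(s'))\le C/(1-s')$. Also $Q(u(s),u(s'))\le C\|u(s)\|_\infty\|u(s')\|_\infty$.
Integrating the geometric mean of these bounds and using \eqref{ass}, we obtain
\[
Q(H(t))\le C(1-t)\sqrt{\ln\tau}.
\]
By \eqref{lower} and \eqref{H} there are $t_k\nearrow1$ with $\|H(t_k)\|_\infty^2\ge c(1-t_k)\ln\tau_k$.
Thus $w_k=H(t_k)/\|H(t_k)\|_\infty$ satisfies $\int w_k\cL w_k\to0$. Along a subsequence $w_k\to\phi\in\cK_1$
uniformly. The measure $\nu=\cL\phi$ then vanishes in $\{\phi>0\}$, so $\phi$ is analytic there.
If $\partial_e\phi$ vanished on an open subset, it would vanish on a component of $\{\phi>0\}$. This is impossible,
because $\phi=0$ on the boundary of that component.

{\em Step 2.} We claim that $\nu=0$ in $\inte S$. There $\nu$ is a weak limit of multiples of $\rho(\cdot,t_k)$,
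which are even in $y_1$ and nondecreasing in $|y_1|$. If the claim were false, we could therefore find
$p_1\in\inte S\cap\operatorname{supp}\nu$ with $p_1\cdot e>0$. By Step~1, $\phi(p_1)=0$. For all small $s>0$, the
function $Z=\phi-\phi(\cdot+se)$ satisfies $Z\ge0$ and $\cL Z\le0$ in a fixed ball around $p_1$, and $Z(p_1)=0$.
By the strong maximum principle $Z\equiv0$ in this ball. Thus $\partial_e\phi\equiv0$ there, and Step~1 forces
$\phi\equiv0$ there. This contradicts $p_1\in\operatorname{supp}\nu$.

By \eqref{Q} and Lemma~\ref{lem10}, it follows that
\begin{equation}\label{uniq}
\mbox{every }w\in\cK_1\mbox{ which vanishes outside $S$ equals }\phi,
\end{equation}
since by continuity such a function vanishes outside $\inte S$.
This applies to all accumulation points of $u/\|u\|_\infty$ and of $H/\|H\|_\infty$, and proves the convergence.

{\em Step 3.} Take $a_j\in\mathcal P$ with $a_j\to a_*$. Let $\phi_j$ be an accumulation point of
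$u^{a_j}/\|u^{a_j}\|_\infty$ at the blow-up time, and $w$ an accumulation point of $(\phi_j)$. Then $w(0)=0$, and so
$w=0$ on $\{x=0\}$. If $p\notin S$ and $x\ne0$, then by \eqref{O} the function $u_T$ is bounded in the open set
$\{|x'|<|x|,\ |p'|>|p|\}$, whose closure contains $p$. By Lemma~\ref{lem9}, $w$ vanishes in this set, and hence at
$p$. Now \eqref{uniq} gives $\phi=w$.
\end{proof}

\subsection{The shape of the blow-up set near the origin}

We shall repeatedly use a boundary estimate. In the half-ball $B_1\cap\{x>0\}$, the function
$b(p)=(n+1)x-nx^2+|y|^2$ satisfies
\[
|p|^2\le b\le(n+2)|p|,\qquad|\nabla b|\le n+3,\qquad\Delta b=-2.
\]
Let $p_0\in\{x=0\}$, and let $\lambda r$ be smaller than a dimensional constant. Suppose that
$\Delta w+\lambda^2w\ge0$ and $0\le w\le m$ in $B_r(p_0)\cap\{x>0\}$, and that $w\le k$ on the flat part of the
boundary. Comparison with $2k\cos(\lambda x)+m\,b((p-p_0)/r)$ gives
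\begin{equation}\label{B}
w(p)\le2k+m\,b\Big(\frac{p-p_0}r\Big)\qquad\mbox{in }B_r(p_0)\cap\{x>0\}.
\end{equation}

The next lemma shows that the two lobes of $S$ touch tangentially. We put
\[
f(r)=u_T(re)=\min_{\overline B_r}u_T.
\]

\begin{lem}\label{lem12}
We have $f(r)<\infty$ for all $r>0$. For each $\eta>0$ there is $r(\eta)>0$ such that
\begin{equation}\label{thin}
\{p:\ |x|\ge\eta|y|,\ 0<|p|<r(\eta)\}\subset S.
\end{equation}
Moreover, $\phi>0$ in the cone $\cC=\{x>|y|/2,\ |p|<r_0\}$ for some $r_0\in(0,1)$.
\end{lem}
\begin{proof}
First, $\phi$ does not vanish identically near the origin. Otherwise it would vanish in a slab $\{|x|<d\}$, where
then $v=o(\sqrt{\ln\tau})$ by \eqref{ass}. Applying Lemma~\ref{lem7} to a chain of small balls along the $y_1$-axis,
starting outside $\Omega$, we would find $u_T$ bounded near the origin.

If $f(r)=\infty$, then $B_r\subset S$ and $\cL\phi=0$ in $B_r$. As $\phi(0)=0$, this gives $\phi\equiv0$ in $B_r$,
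which we have just excluded.

Suppose that \eqref{thin} fails for some $\eta\in(0,1)$. By \eqref{O} there are $r_j\to0$ with
$r_j(\eta e_0+e)\notin S$. Then $u_T$ is bounded, and $\phi=0$, in $B_{\eta r_j}(3r_je)$. Put
$\alpha(r)=\sup\{\phi(p)/\sin x:p\in B_r,\ x>0\}$. This is nondecreasing in $r$, and finite for small $r$ by \eqref{B}.
The function $\alpha(5r_j)\sin x-\phi$ is nonnegative and superharmonic in $B_{5r_j}\cap\{x>0\}$. It is at least
$c(\eta)\alpha(5r_j)r_j$ in the ball of radius $\eta r_j/4$ around $3r_je+\frac12\eta r_je_0$. By the Harnack inequality
and the Hopf lemma,
\[
\alpha(r_j)\le(1-c(\eta))\,\alpha(5r_j).
\]
Hence $\alpha(r)\to0$ as $r\to0$. By \eqref{ass} and Lemma~\ref{lem11}, for large $j$ we can apply Lemma~\ref{lem7} with
$p_0=3r_je$, $r=4r_j$ and $\eta/4$ in place of $\eta$. So $u_T$ is bounded near the origin, a contradiction.

Finally, $\cC\subset\inte S$ for small $r_0$. Thus either $\phi>0$ in $\cC$ or $\phi\equiv0$ in $\cC$. In the latter
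case \eqref{O} would give $\phi\equiv0$ in $B_{r_0}$.
\end{proof}

Next we show that the neck between the lobes can only close slowly in the time $\tau$.

\begin{lem}\label{lem13}
There is $m>0$ such that $\ln f(r)\ge\frac12r^{-1/m}$ for all small $r$.
\end{lem}
\begin{proof}
Fix $m$, and suppose that $f(r)\le e^{\tau/2}$ with $r=\tau^{-m}$ for arbitrarily large $\tau$. At such a time put
\[
h=e^\tau H,\qquad I(s)=\int_{\{|\omega|=1,\ \omega\cdot e_0>0\}}h(s\omega)\,(\omega\cdot e_0)\,d\omega,\qquad
\cA=\partial_s^2+\frac{n-1}s\partial_s-\frac{n-1}{s^2}.
\]
By \eqref{ass} we have $I\le L:=C\sqrt{\ln\tau}$, and by \eqref{H} we have $\cL h\ge1/h$ in $\cC$.
If $\frac12<\omega\cdot e_0<\frac23$ and $s<r_0$, then $s\omega\in\cC$, and $h(s\omega)\le CI(s)$ by \eqref{O}.
Integration by parts on the half-sphere produces the boundary term $Ch(se)/s^2$, which for $s\ge r$ is at most
$Ce^{-\tau/2}r^{-2}\le1$. Therefore
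\[
\cA I\ge\frac cI-I-1\qquad\mbox{in }(r,r_0).
\]
The operator $\cA$ obeys the maximum principle, and
\[
\cA s=0,\qquad\cA s^2=n+1,\qquad\cA s^{-1}\le0,\qquad\cA(s\ln s)=n/s.
\]
Since $\cA I\ge-2L$, we get $I\le L\{s/r_0+r/s+s(r_0-s)\}$. With $s_1=L^{-3}$, it follows that $I\le CLs$ and
$\cA I\ge c/(Ls)$ in $(\sqrt r,s_1)$. A second comparison, in this interval, yields
\[
0\le I(s)\le CLs+\frac c{nL}\Big\{s\ln\frac s{s_1}+\frac rs\ln\frac{s_1}{\sqrt r}\Big\}.
\]
At $s=2\sqrt r$ this gives $\ln(s_1/\sqrt r)\le CL^2\le C\ln\tau$, with $C$ independent of $m$.
This is impossible if $m$ is large.
\end{proof}

\subsection{An open neck at small scales}

Let $\theta=2^{1/(2m)}$. There is a sequence $r\to0$ along which $\ln f(r)\ge\theta\ln f(2r)$. Otherwise, since $f$ is
finite, iteration would give $\ln f(r)\le Cr^{-1/(2m)}$, contrary to Lemma~\ref{lem13}.
From now on all limits refer to this sequence, and constants are independent of $r$. Put
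\[
N=\ln f(r),\qquad c_2=\tfrac13(1-\theta^{-1}),\qquad J=[(1-2c_2)N,(1-c_2)N],\qquad\lambda=r/10.
\]
Then $N\to\infty$ and $\lambda^{-1}\le CN^m$.

{\em We replace $u(p,t)$ by $\lambda^{-1}u(\lambda p,t)$, and keep the letters $u,\rho,H,S$ for the rescaled objects.}
Now $u_t=u^2\cL u$ and \eqref{H} hold with $\cL=\Delta+\lambda^2$. The numbers
$\eps=\max_{\overline B_{10}}\rho_T$ and $k=u_T(20e)$ satisfy
\begin{equation}\label{win}
e^\tau\eps+e^{-\tau}k\le e^{-cN}\qquad\mbox{for all }\tau\in J.
\end{equation}
By \eqref{thin} there are numbers $\eta\to0$ with
\begin{equation}\label{thin2}
B_{30}\cap\{|x|\ge\eta\}\subset S.
\end{equation}
Let $\Gamma(t)=\max_{\{|x|\le1\}}H(\cdot,t)$. By \eqref{O}, this maximum is attained on the $x$-axis.
We look for a time at which $H$ is comparable to $\Gamma$ all across the neck.

\begin{lem}\label{lem14}
There is $c_0=c_0(n)>0$ such that, for all small $r$ in our sequence, one can find $t_0<1$ with
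\[
H(\cdot,t_0)\ge c_0\Gamma(t_0)\quad\mbox{in }\overline B_1\qquad\mbox{and}\qquad(1-t_0)k=o(\Gamma(t_0)).
\]
\end{lem}
\begin{proof}
{\em Step 1: $e^\tau\Gamma\to\infty$ uniformly for $\tau\in J$.}
Consider the cylinder $\{0<x<\frac12,\ |(0,y)-25e|<\frac12\}$. In it, \eqref{B} gives $H\le C\Gamma x+2e^{-2\tau}k$.
The integral of $\cL H$ over it is at most $C\Gamma$. Where $x\ge\eta$, we have $\cL H\ge e^{-2\tau}/H$ by \eqref{H}
and \eqref{thin2}. With $G=e^\tau\Gamma$ we conclude that
\[
\int_\eta^{1/2}\frac{dx}{Gx+e^{-cN}}\le CG.
\]
As $\eta\to0$ and $N\to\infty$, $G$ cannot stay bounded along any subsequence.
In view of \eqref{win}, the second assertion of the lemma holds at all times with $\tau\in J$.

{\em Step 2: a superharmonic difference.} In $D=B_9\cap\{y_1>0\}$ put
\[
Z(p,t)=H(p,t)-H(p+e,t)+\eps(81-|p|^2),\qquad\delta\rho(p,t)=\rho(p+e,t)-\rho(p,t).
\]
By \eqref{H} and \eqref{O} we have $Z\ge0$, $Z_t\le0$ and $-\Delta Z\ge\delta\rho\ge0$.
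Let $\cB=B_{1/2}(5e)$ and $z(t)=\inf_{\cB}Z(\cdot,t)$. The weak Harnack inequality and the interior estimates for
nonnegative superharmonic functions give
\begin{equation}\label{wh}
\int_{B_1(5e)}\big(Z+|\nabla Z|+\delta\rho\big)\le Cz(t).
\end{equation}
We claim that
\begin{equation}\label{poly}
N^{-C}\le e^\tau z(t)\le N^C\qquad\mbox{for }\tau\in J.
\end{equation}
The upper bound follows from \eqref{ass} and \eqref{win}. For the lower bound we return briefly to the original
variables. There $-\partial_eH$ is nonnegative and superharmonic in the cone $\cC\cap\{y_1>0\}$.
By Lemmata~\ref{lem11} and \ref{lem12}, its integral over a fixed ball in this cone is at least
$c\|H\|_\infty\ge ce^{-\tau}$ for all large $\tau$. We apply the weak Harnack inequality along a chain of
$O(\ln\frac1\lambda)$ balls leading towards the vertex. In the rescaled variables this gives
$Z\ge c\lambda^Ce^{-\tau}$ in $B_{1/2}(4e_0+e)$. One more application, in $D$, proves \eqref{poly}.

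{\em Step 3: a time at which $\rho$ has small mass.} Fix $d>0$. By \eqref{poly}, $e^\tau z$ cannot grow
exponentially throughout $J$, which has length $c_2N$. So for large $N$ there are $t<t'$ with $\tau,\tau'\in J$,
$\tau'=\tau+d$ and $z(t')\le e^{-d/2}z(t)$.

Let $E=\{p\in\cB:u(p,t')\le e^\tau\}$. For $p\in E$ and $t\le s\le t'$,
\[
-Z_t(p,s)\,\rho(p,t')=\frac{u(p,s)\,u(p+e,s)}{u(p,t')}\,\delta\rho(p,s)\le e^\tau\delta\rho(p,s).
\]
Integrating, and using \eqref{wh} and $t'-t\le e^{-2\tau}$, we find that
\[
z(t)\int_E\rho(t')\le\int_EZ(t)\rho(t')\le Ce^{-\tau}z(t)+\int_{\cB}Z(t')\rho(t').
\]
In the last term we use $\rho\le\cL H+\eps$. Let $\chi\in C_0^\infty(B_1(5e))$ be nonnegative with $\chi=1$ on $\cB$.
Since $\Delta Z\le0$, at time $t'$ we have
\[
\int\chi Z\,\Delta H=\int H\,\Delta(\chi Z)\le\Gamma\int\big(2|\nabla\chi||\nabla Z|+Z|\Delta\chi|\big).
\]
Thus the last term is at most $Cz(t')(\Gamma(t')+\eps)$ by \eqref{wh}. As $\rho(t')<e^{-\tau}$ in $\cB\setminus E$,
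\[
\int_{\cB}\rho(t')\le Ce^de^{-\tau'}+Ce^{-d/2}(\Gamma(t')+\eps).
\]
By Step~1 and \eqref{win}, the right-hand side is at most $(Ce^{-d/2}+o(1))\Gamma(t')$. Since $d$ is arbitrary, there are
times $t_0$, with $\tau_0\in J$, such that $\int_{\cB}\rho(t_0)=o(\Gamma(t_0))$.

{\em Step 4: conclusion.} We work at time $t_0$. By \eqref{O}, $\rho(x,y)\le\rho(x/12,y')$ whenever $(x,y)\in B_3$ and
$|(0,y')-5e|<\frac14$. Hence $\int_{B_3}\cL H\le\int_{B_3}\rho=o(\Gamma)$.
In $B_3$ write $H=H_1-H_2$, where $\cL H_1=0$ and $H_2\ge0$ is the Green potential of $\cL H$.
Since $H_1\ge H\ge0$, and $H=\Gamma$ at some point of $\overline B_1$, Harnack's inequality gives $H_1\ge c(n)\Gamma$
in $B_2$. The integral of $H_2$ over the hypersurface $\{x=0,\ 1<|y|<2\}$ is at most $C\int_{B_3}\cL H=o(\Gamma)$.
So $H\ge c_0\Gamma$ at some point of this hypersurface. By \eqref{O}, the same holds throughout $\overline B_1$.
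\end{proof}

\subsection{The neck cannot close. Proof of Theorem~\ref{theoB}}

Near the point $25e$, the set $S$ comes very close to $\{x=0\}$. We record this by means of a one-dimensional
solution, which we then bend into a lower barrier at the neck. We compare time averages, written as
\[
\overline w(t)=\frac1{1-t}\int_t^1w(s)\,ds.
\]
Thus $\overline u=H/(1-t)$ is nondecreasing in $t$, and $u\le\overline u\le u_T$.
Let $\sigma\in(0,1)$ be a constant, independent of $r$, which will be chosen later. With $t_0$ from Lemma~\ref{lem14}, put
\[
\sigma_1=\frac\sigma{n+3},\quad\gamma_0=\frac{\Gamma(t_0)}{1-t_0},\quad
\gamma(t)=\gamma_0+\frac1{\sigma_1}\max_{\overline B_\sigma(25e)}u(\cdot,t),\quad
k_0=\frac{2k}{\sigma_1},\quad\eta_0=\max\Big\{\frac\eta{\sigma_1},\frac{k_0}{\gamma_0}\Big\}.
\]
Then $\eta_0\to0$, and we assume that $\eta_0\le\sigma/12$.

\begin{lem}\label{lem15}
There is $C_1=C_1(n)$, independent of $\sigma$, such that for all $p\in\overline B_1$,
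\begin{equation}\label{low}
\overline\gamma(t_0)\le C_1\overline u(p,t_0),\qquad\mbox{and}\qquad
|x|\,\overline\gamma(t)\le C_1\overline u(p,t)\quad\mbox{if }|x|\ge\sigma,\ t\ge t_0.
\end{equation}
\end{lem}
\begin{proof}
Let $|x|\ge\sigma$. By \eqref{O}, $u(\cdot,t)\le u(p,t)$ in $B_{|x|}(25e)$. Thus \eqref{B} gives
\[
\max_{\overline B_\sigma(25e)}u(\cdot,t)\le2k+(n+2)\frac{\sigma}{|x|}u(p,t),
\]
and so $|x|\gamma(t)\le2\gamma_0+C(n)u(p,t)$. By Lemma~\ref{lem14}, $c_0\gamma_0\le\overline u$ in
$\overline B_1\times[t_0,1)$. Averaging in time gives the second inequality. At $p=e_0$ and $t=t_0$ it yields
$\overline\gamma(t_0)\le C(n)\gamma_0$, and the first inequality follows.
\end{proof}

Let $W$ be the solution of
\[
W_t=W^2W_{\xi\xi}\ \mbox{ in }(0,1)\times(t_0,1),\qquad W(0,t)=k_0,\quad W(1,t)=k_0+\gamma(t),\quad
W(\xi,t_0)=k_0+\gamma(t_0)\xi.
\]
This problem is uniformly parabolic up to each time $t_1<1$. The initial datum is stationary and $\gamma$ is
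nondecreasing, so $W_t\ge0$ and $W$ is convex in $\xi$. Put $W_T=\lim_{t\nearrow1}W$ and $V=(1-t)\overline W$. Then
$V_t=-W$ and $V_{\xi\xi}=1/W-1/W_T$.

\begin{lem}\label{lem16}
We have $W_\xi\ge\gamma_0$, $\overline W\le(\eta_0+\xi)\overline\gamma$, and
\[
W_T(\xi)=\infty,\qquad W(\xi,t)V_\xi(\xi,t)\ge\frac\xi2\ln\frac\xi{\eta_0}\qquad\mbox{for }\eta_0\le\xi<1.
\]
\end{lem}
\begin{proof}
Convexity and monotonicity in time give $W_\xi\ge\gamma_0$ and $W\le k_0+\xi\gamma\le(\eta_0+\xi)\gamma$. They also give
$W\le k_0+\xi W_\xi\le2W_\xi$. Put $\beta(p)=b((p-25e)/\sigma)$, so that $\sigma_1|\nabla\beta|\le1$ and
$\Delta\beta=-2/\sigma^2$. It follows that $\sigma_1W(\beta(p),t)$ is a supersolution of $u_t=u^2\cL u$ in
$B_\sigma(25e)\cap\{x>0,\ \beta<1\}$. It dominates $u$ on the boundary of this set, where $x=0$ or $\beta=1$.
By \eqref{B} it also does so at time $t_0$. Hence it dominates $u$ throughout. At $25e+\eta e_0\in S$ we have
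$\beta\le\eta_0$, so $W_T=\infty$ on $[\eta_0,1]$.

For $\eta_0\le\xi'\le\xi$, convexity and $k_0\le\eta_0\gamma_0\le\eta_0W(\xi,t)/\xi$ give
$W(\xi',t)\le2\xi'W(\xi,t)/\xi$. The last claim follows, since $V_\xi(\xi,t)\ge\int_{\eta_0}^\xi d\xi'/W(\xi',t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoB}]
We show that $u_T(e/4)=\infty$ for small $r$ in our sequence. This contradicts the finiteness of $f$ in
Lemma~\ref{lem12}, and thereby refutes \eqref{ass}.

{\em Step 1: a level function.} Let $w=\sqrt{(x+i|y|)^2+1/4}$ and $g=\operatorname{Re}w\ge0$. The function $g$ is
continuous, vanishes precisely on $\{x=0,\ |y|\ge\frac12\}$, and is smooth elsewhere. On $\partial B_1$ it satisfies
$g\le C|x|$. Where $g>0$, differentiation gives $|\nabla g|^2=|p|^2/|w|^2$ and $\Delta g\ge-(n-2)g/|w|^2$. Hence
\[
\Delta(g+g^2)\ge\frac{2|p|^2-(n-2)g(1+2g)}{|w|^2}.
\]
The right-hand side is positive near the zeros of $w$, and so it is bounded from below in $\overline B_1$.
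We can thus fix $\Lambda$ large and $c_3$ small, depending only on $n$, such that for each $\delta>0$ the function
\[
\Psi=c_3(g+g^2+\Lambda x^2)-\delta
\]
has the following properties: $\Psi<1$ in $\overline B_1$; $\Psi\le|x|-\delta$ on $\partial B_1$; and $\Psi$ is smooth
with $\Delta\Psi\ge c_3$ in $\overline B_1\cap\{\Psi\ge0\}$.

Let $\kappa=1/(3C_1)$. On $\{x=0,\ |y|\le\frac12\}$ we have $g=\sqrt{1/4-|y|^2}$. So we can fix $\delta$ so small that
$\Psi(e/4)>0$, and that $\kappa|\nabla\Psi|\ge3$ on $\{x=0,\ \Psi=0\}$. We then fix $\sigma\in(0,\delta)$ such that
\begin{equation}\label{steep}
\kappa|\nabla\Psi|\ge2\qquad\mbox{in }\overline B_1\cap\{|x|\le\sigma,\ 0\le\Psi\le\sigma\}.
\end{equation}
Finally we take $r$ so small that
\begin{equation}\label{small}
\eta_0\le\frac\sigma{12},\qquad7\eta_0<\Psi(e/4),\qquad\kappa^2c_3\frac\sigma4\ln\frac\sigma{2\eta_0}>1.
\end{equation}

{\em Step 2: an induction.} Suppose that we are given $t_j\in[t_0,1)$ and $\xi_j\ge0$ such that
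$k_j:=W_T(\xi_j)<\infty$, and such that at time $t=t_j$,
\begin{equation}\label{ind}
\overline u>\kappa\overline W(\Psi-6\xi_j,t)\quad\mbox{and}\quad\overline u>2\kappa k_j
\qquad\mbox{in }D_j:=\overline B_1\cap\{\Psi\ge7\xi_j\}.
\end{equation}
Note that $\xi_j<\eta_0$ by Lemma~\ref{lem16}. For $j=0$ these hypotheses hold with $\xi_0=0$, by \eqref{low} and
Lemma~\ref{lem16}. The second inequality in \eqref{ind} persists for all $t\ge t_j$.

Suppose that the first one fails for the first time at $t_{j+1}\in(t_j,1)$, at a point $p\in D_j$.
Put $\xi=\Psi(p)-6\xi_j$. At this point and time, $\kappa W_T(\xi)\ge\kappa\overline W=\overline u>2\kappa k_j$. Thus
$W_T(\xi)>2k_j$ and $\xi>\xi_j$. Moreover,
\begin{equation}\label{xs}
|x|<\max\{\sigma,\xi\},
\end{equation}
for otherwise Lemma~\ref{lem16} and \eqref{low} would give
$\kappa\overline W\le2\kappa|x|\overline\gamma<\overline u$.
In particular $p\notin\partial B_1$, and so $p$ is an interior point of $D_j$.

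Consider $H-\kappa V(\Psi-6\xi_j,t)$. Its time derivative at $(p,t_{j+1})$ is nonpositive, which means that
$u\ge\kappa W$ there. At time $t_{j+1}$ its distributional Laplacian is bounded from above by
\[
\frac1u-\kappa\Big(\frac1W-\frac1{W_T}\Big)|\nabla\Psi|^2-\kappa V_\xi\,\Delta\Psi.
\]
This function is upper semicontinuous, since $1/W_T$ is a decreasing limit of continuous functions.
As $p$ is a local minimum point, it cannot be negative at $p$. Multiplying by $\kappa W$, we obtain
\begin{equation}\label{touch}
1\ge\kappa^2\Big(1-\frac W{W_T}\Big)|\nabla\Psi|^2+\kappa^2c_3WV_\xi.
\end{equation}
By Lemma~\ref{lem16} and \eqref{small}, the last term forces $\xi\le\sigma/2$. Then $\Psi(p)\le\sigma$, and
$|x|<\sigma$ by \eqref{xs}. Now \eqref{steep} and \eqref{touch} give $W(\xi,t_{j+1})\ge\frac34W_T(\xi)$.

We put $\xi_{j+1}=\xi$, so that $2k_j<k_{j+1}<\infty$. At time $t_{j+1}$ the convex function $\overline W$ satisfies
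$\overline W(\xi_j)\le\frac12k_{j+1}$ and $\overline W(\xi_{j+1})\ge\frac34k_{j+1}$. Therefore
\[
\overline W(\xi',t_{j+1})\ge\tfrac94k_{j+1}\qquad\mbox{for }\xi'\ge\xi_{j+1}+6(\xi_{j+1}-\xi_j).
\]
In $D_{j+1}$, the number $\xi'=\Psi-6\xi_j$ is of this kind, and $\overline u\ge\kappa\overline W(\xi',t_{j+1})$.
Since $\overline W$ is strictly increasing, both inequalities in \eqref{ind} hold with $j+1$ in place of $j$.

{\em Step 3: conclusion.} By \eqref{small}, the point $e/4$ belongs to every $D_j$.
If the induction continues indefinitely, then $u_T(e/4)>2\kappa k_j\to\infty$.
If it stops at some $j$, then the first inequality in \eqref{ind} holds for all $t\in[t_j,1)$. Letting $t\nearrow1$
gives $u_T(e/4)\ge\kappa W_T(\eta_0)=\infty$. In both cases we reach the desired contradiction.
Hence \eqref{ass} is false, which is the assertion of Theorem~\ref{theoB}.
\end{proof}

\end{document}
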